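\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\val}{\boldsymbol{\alpha}}

\title{The Heaviest Polynomial Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $n\ge d\ge1$, let $W(n,d)$ be the least $w$ such that every Boolean
function of $n$ variables that is the sign of a real polynomial of degree at most $d$
is also the sign of an integer polynomial of degree at most $d$ whose coefficients have
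absolute values summing to at most $w$. Podolskii studied the maximum $W(n)$ of $W(n,d)$
over all $d$ and proved $\log W(n)=\Omega(2^{2n/5})$, while the known upper bound was
$O(n2^n)$.

We show that $\log W(n)$ lies between $\Omega(2^n/\sqrt n)$ and $O(2^n\sqrt n)$, so
$W(n)=2^{2^{n\pm O(\log n)}}$. This follows from bounds that determine $\log W(n,d)$ up
to a factor polynomial in $n$ for every $d\le n-4$.

For $d=n^{o(1)}$ we find the asymptotics of the logarithm: $W(n,d)=N^{(1/2+o(1))N}$,
where $N$ is the number of multilinear monomials of degree at most $d$. This was known
for $d=1$, by the work of H{\aa}stad and of Alon and V\~u on ill-conditioned
$\pm1$ matrices.
\end{abstract}

\section{Introduction}

Let $f\colon\{-1,1\}^n\to\{-1,1\}$ be a Boolean function. A real multilinear polynomial
$Q$ \emph{represents} $f$ if $f(x)Q(x)>0$ at every point $x$ of the cube. By perturbing
and scaling $Q$ we can make its coefficients integral without raising its degree. The
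\emph{weight} of an integer polynomial is the sum of the absolute values of its
coefficients. We are looking for functions $f$ such that
\begin{enumerate}
\item[(i)] some polynomial of degree at most $d$ represents $f$, but
\item[(ii)] every integer polynomial of degree at most $d$ representing $f$ has weight at
least $w$,
\end{enumerate}
with $w$ as large as possible. We write $W(n,d)$ for the largest such $w$, and we put
$W(n):=\max_d W(n,d)$.\footnote{One may also use the cube $\{0,1\}^n$, or let $Q(x)=0$
count as a positive value. These conventions change the weight by a factor of at most
$3^{d+1}$.} Throughout the paper
$$N:=\binom n0+\binom n1+\cdots+\binom nd,$$
and logarithms are binary.

As a small example, $W(2,1)=3$. Apart from the constants and the functions $\pm x_i$,
the only function to consider, up to sign changes, is the sign of $x_1+x_2-1$. It depends
on both variables and it is not odd, so none of the three coefficients can be zero. At the
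other extreme we have $W(n,n)\le 4^n$, since $2^nf$ has integral Fourier coefficients.
The really large weights occur at intermediate degrees.

The study of polynomial threshold representations goes back to Minsky and
Papert~\cite{MP}. For $d=1$, Muroga, Toda, and Takasu~\cite{MTT} proved
$W(n,1)\le n^{n/2+o(n)}$. H{\aa}stad~\cite{Has} gave a matching lower bound when $n$ is a
power of~$2$, and Alon and V\~u~\cite{AV} extended it to all $n$.

For higher degrees, treating the monomials as new variables gives
$W(n,d)\le N^{N/2+1}$; see, e.g., \cite{Saks}. Podolskii~\cite{Pod09} proved
$W(n,d)=n^{\Omega(n^d)}$ for every fixed $d$, and Babai, Hansen, Podolskii, and
Sun~\cite{BHPS} found another proof. In the explicit form stated in~\cite{Pod13}, the
bound is
\begin{equation}\label{e:old}
W(n,d)\ge (n/d)^{\frac12(n/2d)^d-o((n/d)^d)}.
\end{equation}
The problem of estimating $W(n)$ is the subject of~\cite{Pod13}. There the bound
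$\log W(n)=\Omega(2^{n/8})$ obtained from~\cite{Pod09} is improved to $\Omega(2^{2n/5})$,
and the best upper bound recorded is $O(n2^n)$. We close this exponential gap, and we do so
for each degree separately.

\begin{theorem}\label{t:all}
For $1\le d\le n-4$ we have
$$
\frac12\binom{n-4}{d}\ \le\ \log W(n,d)\ \le\ \frac n2\binom{n-1}{d}+2n .
$$
The upper bound holds for all $d\le n$.
\end{theorem}

Taking $d=\lfloor n/2\rfloor$ in the lower bound, we get the following.

\begin{corol}\label{c:max}
There are constants $c,C>0$ such that $c\,2^n/\sqrt n\le\log W(n)\le C\,2^n\sqrt n$ for
all $n\ge 8$.
\end{corol}

The upper bound is proved in Section~\ref{s:ub}. The lower bound, in
Section~\ref{s:first}, comes from gluing two ill-conditioned interpolation problems in
such a way that their amplification factors multiply.

For small degrees we can be much more precise.

\begin{theorem}\label{t:small}
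For $1\le d\le n^{1/100}$ and $n$ sufficiently large,
$$
\log W(n,d)=\tfrac12\,dN\bigl(\log n+O(\log d+\log\log n)\bigr),
$$
with an absolute implicit constant. In particular, if $d=n^{o(1)}$, then
$W(n,d)=N^{(1/2+o(1))N}$.
\end{theorem}

For fixed $d$, this multiplies the exponent in (\ref{e:old}) by $(2d)^d/(d-1)!$. For
instance, the heaviest quadratic threshold functions need weight $n^{(1/2+o(1))n^2}$,
whereas (\ref{e:old}) gives $n^{(1/32-o(1))n^2}$. The proof, in Section~\ref{s:second},
uses tensor products of vectors similar to the rows of the Alon--V\~u matrices, arranged
along an Euler tour.

\heading{Exact threshold functions. }
Babai et al.~\cite{BHPS} consider the analogous problem for equations. Let $W^{=}(n,d)$ be
the least $w$ such that the zero set, in the cube, of every real polynomial of degree at
most $d$ is also the zero set of an integer polynomial of degree at most $d$ and weight at
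most $w$. Our lower bounds on $W(n,d)$, divided by $N$, hold for $W^{=}(n,d)$ as well; see
Lemma~\ref{l:interp}.

\section{The Upper Bound}\label{s:ub}

For $\alpha\subseteq[n]=\{1,\ldots,n\}$ we write $\chi_\alpha(x):=\prod_{i\in\alpha}x_i$,
and $\widehat P(\alpha)$ denotes the coefficient of $\chi_\alpha$ in $P$. We also use the
$0/1$ coordinates $y_i:=(1-x_i)/2$ on the cube, with monomials
$y^\alpha:=\prod_{i\in\alpha}y_i$. The degree of a function on the cube is the same in
both coordinate systems.

A subset $B$ of the cube is an \emph{interpolation set for degree $d$} if every real
function $g$ agrees on $B$ with exactly one polynomial of degree at most $d$. We denote
this polynomial by $I_Bg$. Such a set has $N$ points.

We follow the classical determinant argument of~\cite{MTT}. The saving comes from a large
power of $2$ that divides all the relevant determinants.

\begin{prop}\label{p:ub}
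Let $\sigma:=\sum_{i=0}^d i\binom ni$. Then $W(n,d)\le 2^{d-\sigma}N^{N/2+1}$.
\end{prop}

\heading{Proof. }
Let $f$ be representable in degree at most $d$. The polynomials $Q$ of degree at most $d$
with $f(x)Q(x)\ge1$ for all $x$ form a nonempty polyhedron that contains no line. Let $Q$
be a vertex. Then $Q=I_Bf$ for some interpolation set $B$.

Consider the $N\times N$ matrices $X=(\chi_\alpha(b))$ and $Y=(y^\alpha(b))$, where
$b\in B$ and $|\alpha|\le d$. Since $\chi_\alpha$ equals $(-2)^{|\alpha|}y^\alpha$ plus
terms of lower degree, we have $|\det X|=2^\sigma D$, where $D:=|\det Y|$.

By Cramer's rule, $DQ$ has integral coefficients in the variables $y_i$, and so $2^dDQ$
has integral coefficients in the variables $x_i$. Cramer's rule for $X$, together with
Hadamard's inequality, gives $|\widehat Q(\alpha)|\le N^{N/2}/(2^\sigma D)$. Hence the
weight of $2^dDQ$ is at most $2^{d-\sigma}N^{N/2+1}$.
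\proofend

\heading{Proof of the upper bound in Theorem~\ref{t:all}. }
Since $\log N\le n$, the proposition yields
$$
\log W(n,d)\le \frac12\sum_{i=0}^d(n-2i)\binom ni+2n .
$$
We have $(n-2i)\binom ni=n\binom{n-1}{i}-n\binom{n-1}{i-1}$, so the sum telescopes to
$n\binom{n-1}d$.
\proofend

\section{Lower Bounds}\label{s:lb}

Both of our constructions produce a polynomial that is small on a set of points
determining it, yet huge elsewhere on the cube. The next lemma turns such a polynomial
into a heavy threshold function. For $d=1$, this is essentially how Alon and
V\~u~\cite{AV} pass from ill-conditioned matrices to threshold gates. We write
$\|P\|_\infty$ for the maximum of $|P|$ on the cube.

\begin{lemma}\label{l:interp}
Let $T$ be a subset of the cube on which no nonzero polynomial of degree at most $d$
vanishes identically. If $P$ has degree at most $d$ and $|P|\le1$ on $T$, then
$W(n,d)\ge\|P\|_\infty$ and $W^{=}(n,d)\ge\|P\|_\infty/N$.
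\end{lemma}

\heading{Proof. }
The set $T$ contains an interpolation set $B$. For $b\in B$, let $L_b$ be the polynomial
of degree at most $d$ that equals $1$ at $b$ and $0$ on the rest of $B$. Then
$Q=\sum_{b\in B}Q(b)L_b$ for every $Q$ of degree at most $d$. If $z$ is a point where
$|P|$ is maximal, we thus have $\sum_b|L_b(z)|\ge\|P\|_\infty$.

Choose $\eps_b\in\{-1,1\}$ with $\eps_bL_b(z)=|L_b(z)|$. After adding a suitable small
constant, the polynomial $\sum_b\eps_bL_b$ has no zeros in the cube and represents a
function $f$ with $f(b)=\eps_b$ on $B$. An integer polynomial $Q$ of degree at most $d$
representing $f$ satisfies $\eps_bQ(b)\ge1$ for all $b\in B$. So its weight is at least
$Q(z)\ge\sum_b|L_b(z)|\ge\|P\|_\infty$.

For the second claim, take $b$ with $|L_b(z)|\ge\|P\|_\infty/N$. An integer polynomial $Q$
of degree at most $d$ with the same zeros as $L_b$ equals $Q(b)L_b$, where $|Q(b)|\ge1$.
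Its weight is at least $|Q(z)|\ge|L_b(z)|$.
\proofend

\subsection{The First Construction: All Degrees}\label{s:first}

We use induction on $n$, and the main point is to choose the right quantity to keep track
of. For $0\le d<n$ let
$$
\Lambda(n,d):=\max\bigl|\widehat{I_B\chi_\gamma}(\alpha)\bigr|,
$$
where the maximum is over all interpolation sets $B\subseteq\{-1,1\}^n$ for degree $d$
and all $\gamma,\alpha\subseteq[n]$ with $|\gamma|=d+1$ and $|\alpha|=d$. The input of this
interpolation problem is a monomial of degree $d+1$, and the output is read off in degree
$d$. It can therefore serve as the input of a problem whose degree is smaller by one.

We have $|\chi_\gamma|=1$ everywhere, and $\|P\|_\infty\ge|\widehat P(\alpha)|$ for every
$P$. So Lemma~\ref{l:interp} gives
\begin{equation}\label{e:WL}
W(n,d)\ge\Lambda(n,d).
\end{equation}

\begin{lemma}\label{l:glue}
For $1\le d\le n-2$ we have
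\begin{enumerate}
\item[\rm(a)] $\Lambda(n,d)\ge\Lambda(n-1,d-1)$, and
\item[\rm(b)] $\Lambda(n,d)\ge\frac12\,\Lambda(n-1,d)\,\Lambda(n-1,d-1)$.
\end{enumerate}
\end{lemma}

\heading{Proof. }
We split off the last variable, as in the usual recursive description of Reed--Muller
codes. Every polynomial of degree at most $d$ can be written uniquely as
$$P=P_0+(1+x_n)P_1,$$
where $P_0$ and $P_1$ are polynomials in $x_1,\ldots,x_{n-1}$ of degrees at most $d$ and
$d-1$. The coefficient of $x_n\chi_\beta$ in $P$ is $\widehat{P_1}(\beta)$.

Let $B_0,B_1\subseteq\{-1,1\}^{n-1}$ be interpolation sets for degrees $d$ and $d-1$, and
let
$$B:=(B_0\times\{-1\})\cup(B_1\times\{1\}).$$
For a function $g$ on $\{-1,1\}^n$, let $g_-$ and $g_+$ be its restrictions to $x_n=-1$
and $x_n=1$. Then $P$ agrees with $g$ on $B$ if and only if
\begin{equation}\label{e:glue}
P_0=I_{B_0}g_-\quad\mbox{and}\quad 2P_1=I_{B_1}(g_+-P_0).
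\end{equation}
In particular, $B$ is an interpolation set for degree $d$.

Fix an interpolation set $B^*$ and sets $\alpha,\beta\subseteq[n-1]$, with $|\alpha|=d$
and $|\beta|=d-1$, that attain $\Lambda(n-1,d-1)$. For $\delta\subseteq[n-1]$ put
$t_\delta:=\widehat{I_{B^*}\chi_\delta}(\beta)$, so that $|t_\alpha|=\Lambda(n-1,d-1)$.

For (a), we take any $B_0$, $B_1:=B^*$, and $g:=x_n\chi_\alpha$. Then (\ref{e:glue}) gives
$P_0=-\chi_\alpha$ and $P_1=I_{B^*}\chi_\alpha$. Hence $\widehat{P_1}(\beta)=t_\alpha$.

For (b), we choose $B_0$ and $\gamma\subseteq[n-1]$, $|\gamma|=d+1$, with
$|\widehat{I_{B_0}\chi_\gamma}(\alpha)|=\Lambda(n-1,d)$. We can prescribe $\alpha$ here,
since the variables may be permuted. Let $g:=\chi_\gamma$. Then $P_0=I_{B_0}\chi_\gamma$,
and the function $R:=\chi_\gamma-P_0$ has $|\widehat R(\alpha)|=\Lambda(n-1,d)$.

It remains to interpolate $R$ on $B_1$. The other monomials of $R$ might cancel the
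contribution of $\chi_\alpha$, and we prevent this by reflecting $B^*$. For
$\eps\in\{-1,1\}^{n-1}$ let $B_1:=\{\eps b:b\in B^*\}$, with coordinatewise products. This
is again an interpolation set, and
$(I_{B_1}\chi_\delta)(x)=\chi_\delta(\eps)\,(I_{B^*}\chi_\delta)(\eps x)$. Therefore
$$
2\widehat{P_1}(\beta)=\chi_\beta(\eps)\sum_{\delta\subseteq[n-1]}
\widehat R(\delta)\,t_\delta\,\chi_\delta(\eps).
$$
By Parseval's identity, the mean square of the right-hand side over all $\eps$ is
$\sum_\delta\widehat R(\delta)^2t_\delta^2$. So for some $\eps$ we have
$2|\widehat{P_1}(\beta)|\ge|\widehat R(\alpha)t_\alpha|$, which proves (b).
\proofend

\heading{Proof of the lower bound in Theorem~\ref{t:all}. }
Put $\lambda(n,d):=\log(\Lambda(n,d)/2)$. By (\ref{e:WL}), it is enough to show that
$\lambda(n,d)\ge\frac12\binom{n-4}d$ for $1\le d\le n-4$.

First let $d=1$. In the coordinates $y$, let $B$ consist of $0$, the unit vectors
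$e_1,e_2$, and the points
$$e_{2k-1}+e_{2k}+e_i,\qquad i=3,\ldots,n,\quad k=\lceil i/2\rceil-1 .$$
These $n+1$ points are affinely independent. Solving the triangular system, we find
$$I_B(y_1y_2)=\sum_{i=3}^n(-2)^{\lceil i/2\rceil-2}y_i .$$
Since $x_1x_2=x_1+x_2-1+4y_1y_2$, the coefficient of $x_n$ in $I_B(x_1x_2)$ has absolute
value $2^{\lceil n/2\rceil-1}$. Thus $\lambda(n,1)\ge(n-4)/2$.

For $d\ge2$ we use induction on $n$. If $d=n-4$, then Lemma~\ref{l:glue}(a) gives
$\lambda(n,d)\ge\lambda(n-1,d-1)\ge\frac12$. If $d\le n-5$, then Lemma~\ref{l:glue}(b)
gives
$$
\lambda(n,d)\ge\lambda(n-1,d)+\lambda(n-1,d-1)
\ge\frac12\binom{n-5}{d}+\frac12\binom{n-5}{d-1}=\frac12\binom{n-4}{d}.
$$
\proofend

\subsection{The Second Construction: Small Degrees}\label{s:second}

The first construction gains a constant factor per monomial of degree $d$. For
Theorem~\ref{t:small} we need a factor of about $n^{d/2}$ per monomial. As in
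\cite{Pod09,BHPS}, we split the variables into groups and use a construction for $d=1$ in
each group. A single step of that construction gains roughly $\sqrt n$. We will make such
steps in $d$ groups \emph{simultaneously}, along a path that passes through almost all
coefficients of the polynomial.

\heading{The vectors. }
Let $q\ge4$ be a power of $2$, let $s\ge1$, and let $m:=2^sq^2$. Take a Hadamard matrix
$H$ of order $q^2$ with a row of all ones, and index its rows by the \emph{alphabet}
$A:=[q]^2$. We index the coordinates of $\R^m$ by pairs $(u,v)$, where $u\in\{-1,1\}^s$
and $v$ is a column index of $H$. The $\pm1$ vectors
$$
\psi_{\alpha,a}(u,v):=\chi_\alpha(u)H_{av},\qquad \alpha\subseteq[s],\ a\in A,
$$
form an orthogonal basis of $\R^m$. The all-ones vector $\one$ is one of the
$\psi_{\emptyset,a}$. For distinct $a,b\in A$ we define
\begin{equation}\label{e:h}
h_{\alpha,a,b}:=\psi_{\alpha,a}-2^{-|\alpha|}\sum_{\beta\subseteq\alpha}
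(\psi_{\beta,a}+\psi_{\beta,b}).
\end{equation}
This is a variant of the rows used by Alon and V\~u~\cite{AV}, following
H{\aa}stad~\cite{Has}. It is again a $\pm1$ vector. Indeed,
$2^{-|\alpha|}\sum_{\beta\subseteq\alpha}\chi_\beta(u)$ is $1$ if $u_i=1$ for all
$i\in\alpha$, and it is $0$ otherwise. The entry of $h_{\alpha,a,b}$ at $(u,v)$ is thus
$-H_{bv}$ in the first case and $\chi_\alpha(u)H_{av}$ in the second.

\heading{The tour. }
In (\ref{e:h}), the coefficient of $\psi_{\alpha,a}$ is close to $1$ when $\alpha$ is
large, and that of $\psi_{\alpha,b}$ is tiny. A tensor product of $d$ such vectors has
$2^d-2$ unwanted mixed terms, which take $a$ from some of the factors and $b$ from the
others. The next lemma lets us remove all of them by giving up a small fraction of the
coefficients.

Call a word $\va=(a_1,\ldots,a_d)\in A^d$ \emph{good} if, for every $j$, the second entry
of $a_j$ differs from the first entry of $a_{j+1}$. Here and in the next proof, the index
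$j$ is taken modulo $d$. There are $L:=(q^2-q)^d$ good words.

\begin{lemma}\label{l:tour}
The good words can be listed, each exactly once, so that any two consecutive words
$\va,\vb$ have the following properties: $a_j\ne b_j$ for all $j$, and
$\{a_1,b_1\}\times\cdots\times\{a_d,b_d\}$ contains no good word other than $\va$ and
$\vb$.
\end{lemma}

\heading{Proof. }
We argue as in the construction of de Bruijn sequences. Consider the directed graph on
$[q]^d$ with an arc $(U,V)$ whenever $U$ and $V$ differ in every coordinate. All indegrees
and outdegrees equal $(q-1)^d$, and any two vertices have a common neighbor. So the graph
has an Euler tour. Assigning to the arc $(U,V)$ the word with letters $a_j=(U_j,V_{j+1})$
is a bijection between the arcs and the good words. We list the words in the order of the
tour.

If $\va$ and $\vb$ come from consecutive arcs $(U,V)$ and $(V,V')$, then $a_j$ and $b_j$
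have different first entries, namely $U_j$ and $V_j$. A word that takes some letters from
$\va$ and some from $\vb$ contains $a_j$ followed by $b_{j+1}$ for some $j$. The second
entry of $a_j$ and the first entry of $b_{j+1}$ are both $V_{j+1}$, so this word is not
good.
\proofend

\begin{prop}\label{p:second}
Let $q\ge4$ be a power of $2$, and let $s$ and $K$ be integers with $2^{s/4}\ge16d$,
$K\ge d$, and $K2^s(q^2+1)\le n$. Then
$$
\log W(n,d)\ge(1-de^{-s/8})\binom Kd2^{sd}\,(L-1)\Bigl(\frac{ds}2-1\Bigr).
$$
\end{prop}

\heading{Proof. }
We work in the coordinates $y$. We form $K$ disjoint \emph{groups} of $m$ variables each.
The remaining variables, at least $K2^s$ of them, are \emph{auxiliary}. For a $d$-element
set $G$ of groups and vectors $h_1,\ldots,h_d\in\{-1,1\}^m$, let $[G;h_1,\ldots,h_d]$ be
the point of $\{0,1\}^n$ that equals $(\one+h_j)/2$ on the $j$th group of $G$ and is zero
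outside these groups.

A \emph{block} is a pair $(G,\val)$, where $\val=(\alpha_1,\ldots,\alpha_d)$ is a sequence
of subsets of $[s]$. We put $|\val|:=\sum_j|\alpha_j|$. The block is \emph{active} if
$|\alpha_j|\ge s/4$ for all $j$. The \emph{cells} of the block are the triples
$(G,\val,\va)$ with $\va\in A^d$, and the \emph{point} of such a cell is
$[G;\psi_{\alpha_1,a_1},\ldots,\psi_{\alpha_d,a_d}]$. A cell is \emph{live} if its block
is active and its word is good.

Let $M$ be the number of active blocks. We order them by nondecreasing $|\val|$, and within
each of them we order the live cells as in Lemma~\ref{l:tour}. Let $z_1,\ldots,z_{ML}$ be
the points of the live cells in the resulting order. Since
$M\le\binom Kd2^{sd}\le\binom{K2^s}d$, we can also fix distinct $d$-element sets
$E_1,\ldots,E_{M-1}$ of auxiliary variables.

We now build a set $T_0$ on which, up to scaling, exactly one nonzero polynomial $P$ of
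degree at most $d$ vanishes. It has five kinds of points. The first three are these:
\begin{enumerate}
\item[(1)] all points with at most $d$ ones, except for the indicator vectors of the $E_i$
and of the $d$-element sets that meet $d$ different groups;
\item[(2)] all points $[G;h_1,\ldots,h_d]$ with $h_j=\one$ for some $j$;
\item[(3)] the points of all cells that are not live.
\end{enumerate}
A polynomial of degree at most $d$ vanishes at the points (1) if and only if it has the
form
$$
P=\sum_GP_G+\sum_{i=1}^{M-1}c_iy^{E_i},
$$
where $P_G$ is a $d$-linear form whose arguments are the $d$ groups in $G$. The $0/1$
vectors span $\R^m$, so such a $P$ vanishes at the points (2) if and only if each $P_G$ is
zero whenever one of its arguments is $\one$. In that case
\begin{equation}\label{e:eval}
P([G;h_1,\ldots,h_d])=2^{-d}P_G(h_1,\ldots,h_d)
\end{equation}
for all $\pm1$ vectors $h_j$.

Let us call $P_G(\psi_{\alpha_1,a_1},\ldots,\psi_{\alpha_d,a_d})$ the \emph{value} of the
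cell $(G,\val,\va)$. The values are the coefficients of $P_G$ with respect to the basis
$(\psi_{\alpha,a})$, and by (\ref{e:eval}), the points (3) force the values of the cells
that are not live to be zero. Conversely, if these values are zero, then the condition
coming from (2) holds, because blocks with some $\alpha_j=\emptyset$ are inactive. So the
polynomials vanishing at (1)--(3) are parametrized freely by $c_1,\ldots,c_{M-1}$ and by
the values $p_1,\ldots,p_{ML}$ of the live cells. We have $P(z_t)=2^{-d}p_t$.

The remaining points of $T_0$ tie each $p_{t+1}$ to its predecessors:
\begin{enumerate}
\item[(4)] if the $t$th live cell is the last one in the $i$th active block, $i<M$, the two
points obtained from $z_t$ and from $z_{t+1}$ by setting the variables of $E_i$ to $1$;
\item[(5)] if the $t$th and $(t+1)$st live cells are $(G,\val,\va)$ and $(G,\val,\vb)$,
the point
$$[G;h_{\alpha_1,a_1,b_1},\ldots,h_{\alpha_d,a_d,b_d}].$$
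\end{enumerate}
Vanishing at the two points in (4) means that $c_i=-2^{-d}p_t$ and $p_{t+1}=p_t$.

For a point in (5), we use (\ref{e:eval}) and expand by (\ref{e:h}). Each cell occurs at
most once in the expansion. By Lemma~\ref{l:tour}, the only live cells of the block
$(G,\val)$ that occur are the $t$th and the $(t+1)$st. Every other block $(G,\val')$ that
occurs has $|\val'|<|\val|$, so it is either inactive or earlier in our order. The
coefficients of its cells contain a factor $2^{-|\alpha_j|}\le1/(16d)$, and their other
factors are at most $1$ in absolute value. Vanishing at this point is therefore an equation
of the form
\begin{equation}\label{e:step}
\theta p_t\pm2^{-|\val|}p_{t+1}+\sum_{r<t}\eta_rp_r=0,
\qquad \theta=\prod_{j=1}^d(1-2^{-|\alpha_j|})\ge\frac{15}{16},
\quad|\eta_r|\le\frac1{16}.
\end{equation}

It follows that for every choice of $p_1$, exactly one polynomial vanishes on $T_0$. Thus
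$T:=T_0\cup\{z_1\}$ satisfies the assumption of Lemma~\ref{l:interp}. For $p_1=2^d$ we have
$P(z_1)=1$, and the lemma gives $W(n,d)\ge|P(z_{ML})|=|p_{ML}/p_1|$.

We claim that every step of kind (5) has $|p_{t+1}|\ge2^{|\val|-1}|p_t|$. Note that
$2^{|\val|-1}\ge8$, since $|\val|\ge s/4\ge4$. Suppose that the claim holds for the earlier
steps. Steps of kind (4) preserve the value, and no two of them are consecutive, so
$$\sum_{r\le t}|p_r|\le2\,(1+8^{-1}+8^{-2}+\cdots)\,|p_t|\le3|p_t| .$$
Now (\ref{e:step}) gives $2^{-|\val|}|p_{t+1}|\ge(\frac{15}{16}-\frac3{16})|p_t|$, and the
claim follows by induction.

Each active block contains $L-1$ steps of kind (5), and hence
$$\log W(n,d)\ge(L-1)\sum_{(G,\val)\ \rm active}(|\val|-1).$$
The average of $|\val|$ over the active blocks is at least $ds/2$. By Hoeffding's
inequality, the fraction of subsets of $[s]$ with fewer than $s/4$ elements is at most
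$e^{-s/8}$, so $M\ge(1-de^{-s/8})\binom Kd2^{sd}$.
\proofend

\heading{Proof of Theorem~\ref{t:small}. }
The upper bound follows from Proposition~\ref{p:ub}, since $N\le2n^d$.

For the lower bound, let $q$ be the power of $2$ with $d^2\log n\le q<2d^2\log n$. Let $s$
be the largest integer with $q2^s(q^2+1)\le n$, and let
$K:=\lfloor n/(2^s(q^2+1))\rfloor\ge q$. Then $s=\log n-O(\log q)$. Since $d\le n^{1/100}$
and $n$ is large, we have $s\ge0.9\log n$. So Proposition~\ref{p:second} applies, and
$de^{-s/8}\le n^{-0.1}$.

The choice of $K$ gives $(K-d)2^s(q^2-q)\ge n(1-4d/q)$, and therefore
$$
\binom Kd2^{sd}L\ \ge\ \frac{n^d}{d!}\Bigl(1-\frac{4d^2}q\Bigr)
\ \ge\ N\Bigl(1-\frac dn\Bigr)\Bigl(1-\frac4{\log n}\Bigr).
$$
Also $L\ge\log n$. Altogether,
$$
\log W(n,d)\ge\Bigl(1-O\Bigl(\frac1{\log n}\Bigr)\Bigr)N\Bigl(\frac{ds}2-1\Bigr)
=\tfrac12\,dN\bigl(\log n-O(\log q)\bigr),
$$
and $\log q=O(\log d+\log\log n)$. Finally, $(n/d)^d\le N\le 2n^d$ shows that
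$\log N=(1+o(1))\,d\log n$ for $d=n^{o(1)}$.
\proofend

\section{Conclusion}

Corollary~\ref{c:max} determines the exponential growth rate of $\log W(n)$, but it leaves
a factor of order $n$ between the two bounds. We do not know which of them is closer to
the truth. The second construction does not seem to help here, since it relies on most
monomials having at most one variable in each group, and this fails once $d$ is much larger
than $\sqrt n$. A natural first step would be to decide whether $W(n,d)=N^{(1/2+o(1))N}$
for all $d=o(n)$.

The functions in \cite{Has,Pod09,Pod13} have short explicit descriptions. Ours are
specified by their values on an interpolation set, and we have no efficient way of
evaluating them elsewhere. Is there a function computable in polynomial time that needs
weight $2^{2^{n-o(n)}}$ in some degree?

\end{document}
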